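\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{namedtheorem}{Theorem}
\renewcommand{\thenamedtheorem}{\Alph{namedtheorem}}
\newtheorem{namedcorollary}[namedtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\def\bP{{\mathbb P}}
\def\bC{{\mathbb C}}
\def\cF{{\mathcal F}}

\begin{document}

\title[Cayley-Bacharach sets and curves of given degree]{Optimal bounds for
Cayley-Bacharach sets to lie on curves of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(h,k)$ be the least cardinality of a set of points in a complex projective
space which satisfies the Cayley-Bacharach condition in degree $k$ and lies on no
curve of degree less than $h$. Picoco proved that $N(h,k)\geq h(k-h+3)$ for
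$3\leq h\leq 5$ and asked whether this holds for every $h$. We compute $N(h,k)$
for all $h\leq k+2$, the whole range in which the question has content. The
inequality always holds, and it is sharp exactly when $2h\leq k+3$. We then
determine $N(h,k)$ asymptotically for all $h=o(k^2)$. In particular, a
Cayley-Bacharach set of $d=o(k^3)$ points lies on a curve of degree at most
$(1+\sqrt2+o(1))\,d/k$, and the constant $1+\sqrt2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $\Gamma\subset\bP^n=\bP^n_\bC$ satisfies the \emph{Cayley-Bacharach
condition} in degree $k$, or is $CB(k)$, if no form of degree $k$ vanishes at all
the points of $\Gamma$ except exactly one. The classical example is a transverse
intersection of hypersurfaces of degrees $a_1,\dots,a_n$, which is
$CB(\sum a_i-n-1)$. Such sets also arise as fibers of rational maps and of
correspondences, and curves of low degree through them are a basic tool in the
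study of measures of irrationality (see \cite{LP}, \cite{BCD}, \cite{BDELU}).

Lopez and Pirola \cite[Lemma 2.5]{LP} showed that a $CB(k)$ set of at most
$h(k-h+3)-1$ points in $\bP^2$ lies on a curve of degree $h-1$. Picoco asked
whether the ambient dimension is irrelevant.

\begin{question}[{\cite[Question 1.1]{P}}]\label{question}
Is every $CB(k)$ set of at most $h(k-h+3)-1$ points in $\bP^n$ contained in a
curve of degree $h-1$?
\end{question}

The case $h=2$ is \cite[Lemma 2.4]{BCD}, and the main theorem of \cite{P} settles
$h=3,4,5$ (see also \cite[Theorem 1.9]{SU}). For $k\gg h$, Banerjee \cite{Ba}
obtains a curve of degree at most $h$ when $|\Gamma|<hk-c(h,n)$, for a suitable
constant $c(h,n)$. Huang, Kadets and Martin \cite{HKM} find a curve through all
but a bounded number of the points. Wang \cite[Lemma 5.6]{W} derives a bound with
non-optimal absolute constants from the maximal growth theorem of Bigatti,
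Geramita and Migliore \cite{BGM}. The related conjecture of Levinson and Ullery
\cite{LU}, where unions of linear spaces replace curves, was recently proved by
Dao and Suresh-Babu \cite{DS}.

Question \ref{question} only concerns sets of fewer than $(k+3)^2/4$ points,
because its bound decreases in $h$ once $2h>k+3$. Our purpose is to find the
optimal bound, also past this barrier. Curves will be reduced and of pure
dimension one, but possibly reducible. Let $\delta(\Gamma)$ be the least degree
of a curve containing $\Gamma$, and set
\[
N(h,k):=\min\{|\Gamma| \;:\; \Gamma\subset\bP^n \text{ is } CB(k),\
\delta(\Gamma)\geq h,\ n \text{ arbitrary}\}.
\]
Thus every $CB(k)$ set of at most $N(h,k)-1$ points lies on a curve of degree
$h-1$, and no larger bound has this property.

\begin{namedtheorem}\label{ThA}
Let $k\geq1$ and $1\leq h\leq k+2$. Then
\[
N(h,k)=
\begin{cases}
h(k-h+3) & \text{if } h\leq \frac{k+3}{2},\\[3pt]
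h(k-h+3)+\binom{2h-k-2}{2} & \text{if } \frac{k+3}{2}<h\leq k+1,\\[3pt]
\big\lceil (k+2)^2/2\big\rceil & \text{if } h=k+2.
\end{cases}
\]
If $h\leq k+1$, every set attaining the minimum lies in a plane. If
$h\leq\frac{k+3}{2}$, it is a complete intersection of plane curves of degrees
$h$ and $k-h+3$.
\end{namedtheorem}

Question \ref{question} is vacuous for $h\geq k+3$, so it has an affirmative
answer for all $h$, $k$ and $n$. This is the easy part of the theorem; most of
the work goes into the last two lines.

At $h=k+2$ plane sets cease to be extremal. For larger $h$ we do not find the
exact value of $N(h,k)$, but we compute it with relative error $O(h/k^2)$. All
implied constants in this paper are absolute.

\begin{namedtheorem}\label{ThB}
For all $k\geq1$ and $h\geq k/2$,
\[
N(h,k)=\min_{s\in\mathbb Z,\ s\geq1}\frac{h^2+(sk-h)^2}{2s}
+O\Big(\frac{h^2}{k}\Big).
\]
\end{namedtheorem}

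\begin{namedcorollary}\label{CorC}
For every $\varepsilon>0$ there is $\eta>0$ such that, for all $n$ and $k$, every
$CB(k)$ set of $d\leq\eta k^3$ points in $\bP^n$ lies on a curve of degree at
most $(1+\sqrt2+\varepsilon)\,d/k$. The constant $1+\sqrt2$ cannot be lowered,
and the exponent $3$ cannot be raised.
\end{namedcorollary}

The proofs rest on the Hilbert function $g_\Gamma$ of the coordinate ring of
$\Gamma$ modulo \emph{two} general linear forms. If $g_\Gamma$ vanishes in degree
$\lceil k/2\rceil$, we construct a curve through $\Gamma$ with the same Hilbert
function as $\Gamma$ up to that degree. Otherwise we remove from $\Gamma$ the
surfaces in the base locus of its equations, and we use duality to count the
points on each of them. The idea that the vanishing of $g_\Gamma$ can replace the
maximal growth hypothesis of \cite{BGM} is due to Ahn and Migliore \cite{AM}, and
planes are extracted from almost maximal growth by Chiantini and Migliore
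\cite{CM}. The use of the canonical module to study the Cayley-Bacharach
condition goes back to Geramita, Kreuzer and Robbiano \cite{GKR}.

Section 2 contains the estimates on Hilbert functions and the construction of the
curve. Theorem \ref{ThA} is proved in Section 3, and Theorem \ref{ThB} and
Corollary \ref{CorC} in Section 4. In Section 5 we extend the applications of
\cite{P} to correspondences with null trace and to linear series.

\section{Hilbert functions of points satisfying Cayley-Bacharach conditions}

Neither $\delta(\Gamma)$ nor the condition $CB(k)$ changes when the ambient space
is enlarged, so we may assume $n\geq3$. Let $S=\bC[x_0,\dots,x_n]$ and let
$x,y\in S_1$ be general. For a reduced closed subscheme $X\subset\bP^n$ we write
\begin{gather*}
H_X(i)=\dim (S/I_X)_i,\qquad \Delta_X(i)=H_X(i)-H_X(i-1),\\
g_X(i)=\dim\big(S/(I_X,x,y)\big)_i .
\end{gather*}
Since $\Delta_X$ is the Hilbert function of $S/(I_X,x)$, we have
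\begin{equation}\label{second}
\Delta_X(i)-\Delta_X(i-1)\leq g_X(i).
\end{equation}
Let $B_i(\Gamma)$ be the common zero set of $(I_\Gamma)_i$. We put
$P(i)=\binom{i+2}{2}$ for $i\geq0$ and $P(i)=0$ for $i<0$, and $t_+=\max\{t,0\}$.

\begin{lemma}[Macaulay, Gotzmann]\label{MG}
Let $a$ be the Hilbert function of a graded quotient $S/J$.
\begin{itemize}
\item[(i)] If $a(j)\leq j$, then $a$ is non-increasing from $j$ on. Hence
$a(j)\geq\min\{j+1,a(i)\}$ whenever $0\leq j\leq i$.
\item[(ii)] If $0<a(j+1)=a(j)\leq j$, then the forms in $J_j$ have a common zero.
\end{itemize}
\end{lemma}

\begin{proof}
See \cite[Theorems 4.2.10 and 4.3.3]{BH}.
\end{proof}

Fix homogeneous coordinates for the points of a finite set $\Gamma$. Then
$\Gamma$ is $CB(k)$ if and only if the evaluation on $S_k$ at each point is a
linear combination of the other evaluations. Taking a general combination of
these relations, this means that there are constants $c_p$, \emph{all non-zero},
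with
\begin{equation}\label{relation}
\sum_{p\in\Gamma}c_pF(p)=0\qquad\text{for all }F\in S_k .
\end{equation}
If $F$ has degree $s\leq k$, it follows that $\Gamma\setminus V(F)$ is $CB(k-s)$.
In particular $\Gamma$ is $CB(k')$ for $0\leq k'\leq k$.

\begin{lemma}\label{duality}
Let $\Gamma=\Gamma_1\sqcup\Gamma'$ be $CB(k)$, and let $F$ be a form of degree
$s$ vanishing on $\Gamma_1$ and at no point of $\Gamma'$. Put
$e(i)=H_{\Gamma'}(i)-H_{\Gamma'}(i-s)$. If $i+j\leq k$, then
\[
|\Gamma_1|\geq H_{\Gamma_1}(i)+H_{\Gamma_1}(j)-e(i).
\]
In particular, taking $\Gamma'=\emptyset$ (cf. \cite{GKR}),
\begin{equation}\label{dual}
|\Gamma|\geq H_\Gamma(i)+H_\Gamma(j).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $i,j\geq0$ and $i+j=k$. Consider on $S_i\times S_j$ the pairing
\[
(A,B)\mapsto\sum_{p\in\Gamma_1}c_pA(p)B(p)=-\sum_{p\in\Gamma'}c_pA(p)B(p).
\]
It is induced by a non-degenerate form on $\bC^{\Gamma_1}$, so its rank is at
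least $H_{\Gamma_1}(i)+H_{\Gamma_1}(j)-|\Gamma_1|$. Its left kernel contains
$(I_{\Gamma'},F)_i$. This space has codimension $e(i)$, because $F$ is not a zero
divisor modulo $I_{\Gamma'}$.
\end{proof}

\begin{lemma}\label{surface}
Let $X$ be an irreducible surface of degree $s$, let $\Gamma$ be a finite set,
and put $\Gamma_1=\Gamma\cap X$ and $\Gamma'=\Gamma\setminus X$. Then some form
$F$ of degree $s$ vanishes on $X$ and at no point of $\Gamma'$, and
\begin{equation}\label{HX}
H_X(j)\geq P(j)+P(j-1)+\dots+P(j-s+1)\geq \tfrac s2\,(j-s)_+^2 .
\end{equation}
If $X\subset B_i(\Gamma)$, then for all $j\leq i$
\begin{equation}\label{split}
H_X(j)+H_{\Gamma'}(j-s)\leq H_\Gamma(j)\leq H_{\Gamma_1}(j)+H_{\Gamma'}(j).
\end{equation}
\end{lemma}

\begin{proof}
A general projection to $\bP^3$ maps $X$ onto a surface of degree $s$ which
misses the image of $\Gamma'$. This gives $F$ and \eqref{HX}. If
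$X\subset B_i(\Gamma)$ and $j\leq i$, then $(S/I_\Gamma)_j$ surjects onto
$(S/I_X)_j$. The multiples of $F$ form a subspace of the kernel of dimension
$H_{\Gamma'}(j-s)$. The second inequality in \eqref{split} is clear.
\end{proof}

Part (i) of the next lemma is a case of Green's hyperplane restriction theorem
\cite{G}. We prove it by the classical device of differentiating a family of
forms with a moving singular point (cf. \cite{EKL}), which also yields (ii).

\begin{lemma}\label{growth}
Let $\Gamma$ be a finite set.
\begin{itemize}
\item[(i)] For $0\leq j\leq i$ we have
$\Delta_\Gamma(j)\geq\sum_{r=0}^j\min\{r+1,g_\Gamma(i)\}$.
\item[(ii)] If $i\geq1$, $g_\Gamma(i)>0$ and $\dim B_i(\Gamma)\leq1$, then
$i\geq2$, $\Delta_\Gamma(i)\geq2i$, and $\Delta_\Gamma(j)\geq2j+1$ for
$0\leq j<i$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates with $x_0=x$ and $x_1=y$. Let $S$ act on $\bC[z,w]$, where
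$w=(w_2,\dots,w_n)$, by $x_0=0$, $x_1=\partial/\partial z$ and
$x_r=\partial/\partial w_r$. The space $W\subset\bC[z,w]_i$ of forms annihilated
by $I_\Gamma$ has dimension $\Delta_\Gamma(i)$. For $v=(v_2,\dots,v_n)$, let
$W_v\subset W$ be the subspace annihilated by $x_1+\sum v_rx_r$. It consists of
the elements of $W$ of the form $\varphi(w-zv)$.

As $x,y$ are general, $\dim W_v=g_\Gamma(i)$ for all $v$ near $0$. Thus each
$\varphi\in W_0$ extends to a holomorphic family $\varphi_v(w-zv)\in W$. Applying
$\partial_v^\alpha$ at $v=0$, we find in $W$ an element
\[
(-z)^{|\alpha|}\,\partial_w^\alpha\varphi+(\text{terms of lower degree in }z).
\]
Let $a(r)$ be the dimension of the span of the derivatives of order $i-r$ of the
elements of $W_0$. Filtering $W$ by the degree in $z$, we obtain
\begin{equation}\label{derivatives}
\Delta_\Gamma(i)\geq a(0)+\dots+a(i).
\end{equation}
Now $a$ is the Hilbert function of $S/\operatorname{Ann}(W_0)$, which is a
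quotient of $S/(I_\Gamma,x,y)$, and $a(i)=g_\Gamma(i)$. So Lemma \ref{MG}(i)
gives (i) for $j=i$. The case $j<i$ follows, since
$g_\Gamma(j)\geq\min\{j+1,g_\Gamma(i)\}$.

Under the hypotheses of (ii), $B_i(\Gamma)\cap V(x,y)$ is empty. A non-zero
$i$-th power of a linear form in $W_0$ would correspond to a point of this set.
So a non-zero $\varphi\in W_0$ is not such a power. Therefore $i\geq2$, and the
first derivatives of $\varphi$ span a space of dimension at least $2$. Hence
$g_\Gamma(i-1)\geq a(i-1)\geq2$, and $a(r)\geq2$ for $1\leq r\leq i-1$ by Lemma
\ref{MG}(i). We conclude by \eqref{derivatives} and by (i) applied in degree
$i-1$.
\end{proof}

We shall use repeatedly that, for $b\geq 0$ and $i,j\geq-1$,
\begin{equation}\label{sum}
\sum_{r=0}^i\min\{r+1,b\}+\sum_{r=0}^j\min\{r+1,b\}\geq b(i+j+3-b).
\end{equation}
Indeed, the first sum is at least $b(i+1)-\binom b2$, and similarly for the
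second.

\begin{lemma}\label{curve}
Let $C$ be a curve of degree $c$. Then $\Delta_C(j)\geq\min\{j+1,c\}$ for
$j\geq0$. Suppose moreover that $g_C(\mu)=0$ and that $c\geq q\mu+b$, with
integers $q,b\geq0$. Then $\Delta_C(j)\geq c$ for $j\geq\mu-1$, and
\[
\Delta_C(j)\geq\min\Big\{q(j+1)+b,\ \sum_{r=0}^j\min\{r+1,q+1\}\Big\}
\qquad\text{for }0\leq j<\mu .
\]
\end{lemma}

\begin{proof}
The set $Z=C\cap V(x)$ has $c$ points, and
$\Delta_C(j)\geq H_Z(j)\geq\min\{j+1,c\}$. Moreover $\Delta_Z\leq g_C$, since
$\Delta_Z$ is the Hilbert function of $S/(I_Z,y)$. So $g_C(\mu)=0$ implies
$H_Z(\mu-1)=c$. Let $j<\mu$. If $\Delta_Z(i)\leq q$ for all $i>j$, then
$H_Z(j)\geq c-q(\mu-1-j)\geq q(j+1)+b$. Otherwise Lemma \ref{MG}(i) gives
$\Delta_Z(r)\geq\min\{r+1,q+1\}$ for all $r\leq j$.
\end{proof}

The following proposition is our main source of curves.

\begin{proposition}\label{key}
Let $\Gamma$ be a non-empty $CB(k)$ set with $g_\Gamma(\mu)=0$, where
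$1\leq\mu\leq\frac{k+1}{2}$. Then $\Gamma$ lies on a curve $C$ such that
$(I_C)_i=(I_\Gamma)_i$ for all $i\leq k+2-\mu$. In particular $g_C(\mu)=0$.
\end{proposition}

\begin{proof}
Put $\tau=k+2-\mu$, so that $\tau\geq\mu+1$, and let $T=\bC[x,y]$. Normalize the
coordinates of the points so that $x=1$ on $\Gamma$. Let $V_i\subset\bC^\Gamma$
be the image of $S_i$, so that $R=\bigoplus V_i$ is the coordinate ring of
$\Gamma$. By hypothesis,
\begin{equation}\label{gen}
V_i=V_{i-1}+yV_{i-1}\qquad\text{for }i\geq\mu .
\end{equation}
Let $\Omega_i\subset\bC^\Gamma$ be the orthogonal of $V_{k-i}$ for the form
$\sum c_pa(p)b(p)$. Then $\Omega=\bigoplus_{i\in\mathbb Z}\Omega_i$ is a graded
$S$-module, and it contains $R$ by \eqref{relation}. It is finitely generated
over $T$, because $\Omega_i=0$ for $i\ll0$ and $\Omega_i=\bC^\Gamma$ for $i>k$.

We first show that $\Omega$ is free over $T$ up to degree $\tau$. Let $i\leq\tau$
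and let $a,b\in\Omega_{i-1}$ satisfy $xa=yb$. Then the function $b$ is orthogonal
to $V_{k-i+1}+yV_{k-i+1}$, which is $V_{k-i+2}$ by \eqref{gen}. So $b$ defines an
element $e\in\Omega_{i-2}$, and $(a,b)=(ye,xe)$. By the Koszul complex,
$\operatorname{Tor}_1^T(\Omega,\bC)_i=0$ for $i\leq\tau$. Hence a minimal
surjection $\pi:\cF\to\Omega$ from a graded free $T$-module is bijective in
degrees at most $\tau$. We identify $\cF_i$ with $\Omega_i$ in these degrees.

Let $\cF'\subset\cF$ be the free summand spanned by the basis elements of degree
at most $\tau-1$. For $\ell\in S_1$, let $\tilde\ell:\cF'\to\cF$ be the
$T$-linear map sending each basis element $e$ to $\ell e$. Then
$\pi\tilde\ell=\ell\pi$, so $\tilde\ell$ is multiplication by $\ell$ in degrees
at most $\tau-1$. The map $\tilde\ell$ depends linearly on $\ell$, and
$\tilde x=x$, $\tilde y=y$.

Let $M\subset\cF'$ be the $T$-submodule generated by $V_0,\dots,V_{\mu-1}$. By
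\eqref{gen} we have $\pi(M)=R$, whence $M_i=V_i$ for $i\leq\tau$. Each
$\tilde\ell$ sends the generators of $M$ into $M$, so it is an endomorphism of
$M$. Since $\mu+1\leq\tau$, any two of these endomorphisms commute on the
generators, and hence on $M$. Thus $M$ becomes a graded $S$-module, generated by
$1\in V_0$, and $\pi:M\to R$ is $S$-linear. In other words $M=S/J$, where
$J\subset I_\Gamma$, with equality in degrees at most $\tau$.

Finally, $M$ is finite and torsion-free over $T$. Therefore every minimal prime
of $J$ meets $T$ in zero and has dimension $2$. So $C=V(J)_{\rm red}$ is a curve,
and $J\subset I_C\subset I_\Gamma$.
\end{proof}

\section{Sets of points lying on curves of degree at most $k+1$}

In this section $k\geq1$ is fixed, and we set
\[
m=\lceil k/2\rceil,\qquad l=\lfloor k/2\rfloor,\qquad
Q=(m+1)^2+(l+1)^2=\big\lceil (k+2)^2/2\big\rceil ,
\]
\[
\nu(h)=
\begin{cases}
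h(k-h+3) & \text{if } 0\leq h\leq m+1,\\
P(h-1)+P(k-h+1) & \text{if } m+1\leq h\leq k+2.
\end{cases}
\]
The second expression equals $h(k-h+3)+\binom{2h-k-2}{2}$, so the two agree at
$h=m+1$. The function $\nu$ is strictly increasing, and $\nu(k+1)<Q<\nu(k+2)$. We
have to prove that $N(h,k)=\nu(h)$ for $h\leq k+1$ and that $N(k+2,k)=Q$.

\subsection{The lower bound}

\begin{lemma}\label{numeric}
Let $u\geq m+1$ and $b\geq1$. The number $\nu(u)+b(k+1-b)$ is greater than
$\nu(u+b)$ if $u+b\leq k+1$, and it is at least $Q$ if $u+b=k+2$.
\end{lemma}

\begin{proof}
With $h=u+b$ we have
\[
\nu(h)-\nu(u)=\sum_{j=u}^{h-1}(2j-k-1)=b(2h-b-k-2).
\]
If $h\leq k+1$, this is at most $b(k-b)$. If $h=k+2$, then $b\leq l+1$, and the
number in the statement is $P(k+1)-b\geq P(k+1)-l-1=Q$.
\end{proof}

\begin{proposition}\label{lower}
Let $\Gamma\subset\bP^n$ be a $CB(k)$ set of $d<Q$ points with
$\delta(\Gamma)\geq h$, where $1\leq h\leq k+2$. Then $h\leq k+1$ and
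$d\geq\nu(h)$. If $d=\nu(h)$, then $\Gamma$ lies in a plane.
\end{proposition}

\begin{proof}
By \eqref{dual},
\begin{equation}\label{middle}
H_\Gamma(m)+H_\Gamma(l)\leq d<(m+1)^2+(l+1)^2 .
\end{equation}
We distinguish three cases.

\smallskip
(a) \emph{Suppose that $g_\Gamma(m)=0$.} By Proposition \ref{key}, $\Gamma$ lies
on a curve $C$ with $g_C(m)=0$ and $\Delta_C(j)=\Delta_\Gamma(j)$ for $j\leq m$.
Its degree is at least $h$.

If $h\leq m$, then $\Delta_\Gamma(j)\geq\min\{j+1,h\}$ for $j\leq m$. So
\eqref{sum} and \eqref{middle} give $d\geq\nu(h)$. Equality forces
$\Delta_\Gamma(1)\leq2$, that is, $\Gamma$ lies in a plane.

Let now $h=m+b$ with $b\geq1$. Lemma \ref{curve} with $q=1$ gives
\[
\Delta_\Gamma(j)\geq j+1+\min\{j,b\}\ \text{ for }j<m,\qquad
\Delta_\Gamma(m-1)\geq m+b,\qquad \Delta_\Gamma(m)\geq m+b .
\]
If $b\geq m$, we get $H_\Gamma(m-1)\geq m^2+1$ and $H_\Gamma(m)\geq(m+1)^2$,
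against \eqref{middle}. So $b<m$, and $h\leq k$. For all $j\leq m$ we have
$\Delta_\Gamma(j)\geq\min\{j+1,m\}+\min\{j,b\}$. Thus \eqref{sum} and Lemma
\ref{numeric} yield
\begin{align*}
d&\geq\nu(m)+b(k+1-b)\\
&=\nu(m+1)+(b-1)(k+2-b)+2(m-b)\ \geq\ \nu(h)+2(m-b)\ >\ \nu(h).
\end{align*}

\smallskip
(b) \emph{Suppose that $g_\Gamma(m)>0$ and $\dim B_m(\Gamma)\leq1$.} By Lemma
\ref{growth}(ii) we have $m\geq2$, $\Delta_\Gamma(j)\geq2j+1$ for $j<m$, and
$\Delta_\Gamma(m)\geq2m$. By \eqref{middle} these are all equalities. Hence
$\Gamma$ spans a $\bP^3$, in which it lies on a quadric $V(A)$. Since
$H_\Gamma(m)=(m+1)^2-1$, the forms of degree $m$ on $\bP^3$ vanishing on $\Gamma$
are spanned by the multiples of $A$ and one further form $G$. Thus
$B_m(\Gamma)=V(A,G)$ is a curve of degree at most $2m$, and $h\leq2m\leq k+1$.

If $k=2m-1$, then $d\geq2m^2+2m>2m^2+m+1=\nu(2m)$. If $k=2m$, then
$d\geq2m^2+4m>2m^2+m+3=\nu(2m)$. In both cases $d>\nu(h)$.

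\smallskip
(c) \emph{Suppose that $B_m(\Gamma)$ contains an irreducible surface $X$.} If
$\deg X\geq2$, Lemma \ref{surface} gives $H_\Gamma(j)\geq(j+1)^2$ for $j\leq m$,
against \eqref{middle}. So $X$ is a plane. Put $\Gamma_1=\Gamma\cap X$ and
$\Gamma'=\Gamma\setminus X$.

If $\Gamma'=\emptyset$, let $u=\max\{m+1,h\}$. Then $H_\Gamma(j)=P(j)$ for $j<u$,
so \eqref{dual} gives $d\geq\nu(u)\geq\nu(h)$. As $\nu(k+2)>Q$, we are done.

Assume then that $\Gamma'\neq\emptyset$. This set is $CB(k-1)$. By \eqref{split}
and \eqref{middle},
\begin{equation}\label{residual}
H_{\Gamma'}(m-1)+H_{\Gamma'}(l-1)\leq d-\nu(m+1)<P(m-1)+P(l-1).
\end{equation}
So we cannot have $\Delta_{\Gamma'}(j)\geq j+1$ for all $j\leq m-1$. By Lemma
\ref{growth}(i), $g_{\Gamma'}(m-1)=0$; in particular $m\geq2$. By Proposition
\ref{key}, $\Gamma'$ lies on a curve $C'$, of degree $b\geq1$, with the same
Hilbert function as $\Gamma'$ up to degree $m$. Hence
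$\Delta_{\Gamma'}(j)\geq\min\{j+1,b\}$ for $j\leq m$, and \eqref{residual} forces
$b\leq m-1$. We claim that
\begin{equation}\label{claim}
d\geq\nu(u)+b(k+1-b),\qquad\text{where }u=\max\{m+1,h-b\}.
\end{equation}

If $u=m+1$, this follows from \eqref{residual} and \eqref{sum}. Let $u=h-b>m+1$.
Then $\Gamma_1$ lies on no curve of degree $u-1$, because the union of such a
curve with $C'$ would contain $\Gamma$. Thus $H_{\Gamma_1}(j)=P(j)$ for $j<u$.
Put $e=\Delta_{\Gamma'}(m-1)$. Since $g_{\Gamma'}$ vanishes from degree $m-1$ on,
\eqref{second} gives $\Delta_{\Gamma'}(u-1)\leq e$. So Lemma \ref{duality} yields
\[
|\Gamma_1|\geq P(u-1)+P(k-u+1)-e=\nu(u)-e .
\]
On the other hand, $\Delta_{\Gamma'}(m-1)$ exceeds its lower bound $b$ by $e-b$.
Applying \eqref{dual} to $\Gamma'$, and then \eqref{sum}, we get
\[
|\Gamma'|\geq H_{\Gamma'}(m-1)+H_{\Gamma'}(l)\geq b(k+2-b)+(e-b).
\]
The sum of the last two inequalities is \eqref{claim}.

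Now $u+b=\max\{m+1+b,h\}$ lies between $h$ and $k+2$. As $d<Q$, Lemma
\ref{numeric} and \eqref{claim} give $h\leq u+b\leq k+1$ and
$d>\nu(u+b)\geq\nu(h)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}}

The lower bounds for $N(h,k)$, and the fact that extremal sets with $h\leq k+1$
are planar, will follow from Proposition \ref{lower} once we exhibit sets of the
stated cardinalities. Let $L$ denote the hyperplane class. We use the following
consequence of the residue theorem. If $\Gamma$ is a reduced divisor on a smooth
curve $C$, and $K_C+\Gamma-kL$ is linearly equivalent to an effective divisor
(possibly zero) disjoint from $\Gamma$, then \eqref{relation} holds with all
$c_p\neq0$. So $\Gamma$ is $CB(k)$.

\smallskip
\emph{Examples for $2h\leq k+3$.} A transverse intersection of plane curves of
degrees $h$ and $k-h+3$ is $CB(k)$, has $\nu(h)$ points, and lies on no curve of
degree less than $h$.

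\smallskip
\emph{Examples for $k+3<2h\leq2k+2$.} Put $r=2h-k-4$, so that $0\leq r<h$. Let
$C$ be a smooth plane curve of degree $h$, and let $E\subset C$ consist of $P(r)$
general points. No curve of degree at most $r$ contains $E$. Let $D=(k-h+3)L+E$.
For $p\in E$, the divisor $K_C-D+p\sim(r-2)L-(E-p)$ has no sections, so $p$ is
not a base point of $|D|$ by Riemann-Roch. Hence $|D|$ is base point free, and a
general $\Gamma\in|D|$ is reduced and disjoint from $E$. It has $\nu(h)$ points,
and it is $CB(k)$ since $K_C+\Gamma-kL\sim E$. Finally $(h-1)L-\Gamma\sim rL-E$
has no sections, so $\delta(\Gamma)\geq h$.

\smallskip
\emph{Examples for $h=k+2$.} On a smooth quadric surface, let $\Gamma=C\cap C'$,
where $C$ and $C'$ are general curves of bidegrees $(m+1,l+1)$ and $(l+1,m+1)$.
Then $|\Gamma|=Q$ and $K_C+\Gamma\sim kL$, so $\Gamma$ is $CB(k)$. Since $\Gamma$
is cut out by forms of degree $m+1$, an irreducible curve of degree $c$ contains
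at most $c(m+1)$ of its points. As $Q-(k+1)(m+1)=(l+1)^2-l(m+1)>0$, we get
$\delta(\Gamma)\geq k+2$.

\smallskip
\emph{Extremal sets for $2h\leq k+3$.} This last step takes place in the plane,
where it is classical (cf. \cite{EP}). Let $\Gamma\subset\bP^2$ be $CB(k)$ with
$\delta(\Gamma)\geq h$ and $|\Gamma|=hv$, where $v=k-h+3\geq h$. Since
$N(h+1,k)>N(h,k)$, some non-zero form $F$ of degree $h$ vanishes on $\Gamma$. By
\eqref{dual} we have $H_\Gamma(v)\leq hv-P(h-3)$, whereas the multiples of $F$
have codimension $hv+1-P(h-3)$ in degree $v$. So some form $G$ of degree $v$, not
divisible by $F$, vanishes on $\Gamma$.

Suppose that $A=\gcd(F,G)$ has degree $a>0$. As $a<h$, the set
$\Gamma\setminus V(A)$ is non-empty, and it is $CB(k-a)$. But it lies in a
complete intersection of type $(h-a,v-a)$, which imposes independent conditions
in every degree at least $h+v-2a-2=k+1-2a$, hence in degree $k-a$. This
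contradiction shows that $F$ and $G$ are coprime. By B\'ezout's theorem, $\Gamma$
is their complete intersection. \qed

\section{Sets of points lying on curves of higher degree}

For $\xi\geq\frac12$ we put
$\psi(\xi)=\min_{s\geq1}\big(\xi^2/s-\xi+s/2\big)$, the minimum being over
integers. Theorem \ref{ThB} asserts that $N(h,k)=k^2\psi(h/k)+O(h^2/k)$. We shall
compare $\psi$ with the continuous increasing function
\[
f(\xi)=
\begin{cases}
\xi(1-\xi) & \text{if } 0\leq\xi\leq\frac12,\\[2pt]
\frac12\big(\xi^2+(1-\xi)_+^2\big) & \text{if } \xi\geq\frac12 .
\end{cases}
\]
Note that $\nu(h)=k^2f(h/k)+O(k)$ for $h\leq k+1$.

\begin{lemma}\label{convex}
If $\xi_1,\dots,\xi_r\geq0$ and $\sum\xi_i\geq\xi\geq\frac12$, then
$\sum f(\xi_i)\geq\psi(\xi)$.
\end{lemma}

\begin{proof}
We may assume $\sum\xi_i=\xi$. We modify the list without changing its sum or
increasing $\sum f(\xi_i)$, discarding zeros. Since $f(t)\geq2f(t/2)$ for
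$t\geq1$, we may assume that all terms are at most $1$. The function $f$ is
concave on $[0,\frac12]$, so two terms in $(0,\frac12)$ can be moved apart until
one of them reaches $0$ or $\frac12$. Thus at most one term $a$ lies in
$(0,\frac12)$.

If there is such a term, there is also a term $b\in[\frac12,1]$. As long as
$a-t\in[0,\frac12]$ and $b+t\in[\frac12,1]$, the function $f(a-t)+f(b+t)$ is
affine in $t$, with slope $2(a+b-1)$. So we can replace $(a,b)$ by $(0,a+b)$ if
$a+b\leq1$, and by $(\frac12,a+b-\frac12)$ otherwise.

We are left with $s\geq 1$ terms in $[\frac12,1]$, where $f$ is convex. Hence
$\sum f(\xi_i)\geq sf(\xi/s)=\xi^2/s-\xi+s/2$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
If $h\geq k/2$, then $N(h,k)\leq k^2\psi(h/k)+O(h)=O(hk)$.
\end{proposition}

\begin{proof}
Let $\xi=h/k$, and let $s$ attain the minimum defining $\psi(\xi)$. Comparing $s$
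with $s\pm1$, we find $s(s-1)\leq2\xi^2\leq s(s+1)$. Hence
$\frac12\leq\xi/s\leq1$ and $\psi(\xi)=sf(\xi/s)\leq\xi$. Put
$h'=\lceil h/s\rceil+1\leq k+1$. Take planes $\Pi_1,\dots,\Pi_s$ spanning
$\bP^{3s-1}$. By Theorem \ref{ThA}, each $\Pi_i$ contains a $CB(k)$ set
$\Gamma_i$ with $\nu(h')$ points and $\delta(\Gamma_i)\geq h'$. Their union
$\Gamma$ is $CB(k)$ and has $s\nu(h')=k^2\psi(\xi)+O(h)$ points. It remains to
check that $\delta(\Gamma)\geq h$.

The torus $(\bC^*)^s$ acts on $\bP^{3s-1}$ by rescaling the coordinates of each
plane, and it fixes $\Gamma$. Hence it acts on the projective variety of
effective $1$-cycles of degree $\delta(\Gamma)$ whose support contains $\Gamma$.
By Borel's fixed point theorem, one of these cycles is invariant. Each of its
components is either contained in some $\Pi_i$, or is the closure of a
one-dimensional orbit, that is, a line joining points of two of the planes.

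Let $c_i$ be the total degree of the components in $\Pi_i$, and let $u_i$ be the
number of joining lines which meet $\Pi_i$. The components in $\Pi_i$ miss at
most $u_i$ points of $\Gamma_i$, and these lie on $\lceil u_i/2\rceil$ lines.
Therefore $c_i+\lceil u_i/2\rceil\geq h'$, and
$\delta(\Gamma)\geq\sum(c_i+u_i/2)\geq s(h'-1)\geq h$.
\end{proof}

\subsection{Proof of Theorem \ref{ThB}}

Let $\Gamma$ be $CB(k)$, with $\delta(\Gamma)\geq h$ and $d=|\Gamma|=N(h,k)$. Put
$\sigma=\lceil1000\,d/k^2\rceil$. By Proposition \ref{upper} we have
$\sigma=O(h/k)$. If $\sigma>k/100$, then $hk=O(h^2/k)$ and there is nothing to
prove. So we assume $\sigma\leq k/100$, and it suffices to show that
\begin{equation}\label{goal}
d\geq k^2\psi(h/k)-O(\sigma^2k).
\end{equation}

\smallskip
\emph{Step 1. Every subset $\Gamma'\subset\Gamma$ satisfies}
\begin{equation}\label{apriori}
g_{\Gamma'}(i)\leq\sigma\ \text{ for }i\geq k/4,\qquad
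\Delta_{\Gamma'}(i)\leq\sigma k\ \text{ for }i\geq k/3 .
\end{equation}
If the first inequality failed, Lemma \ref{growth}(i) would give
$\Delta_{\Gamma'}(j)\geq\sigma j/2$ for $k/8\leq j\leq k/4$. There are at least
$k/10$ such integers $j$, so $d\geq\sigma k^2/160$, which is absurd. Let now
$i\geq k/3$. By \eqref{second}, the numbers $\Delta_{\Gamma'}(i-r)$ with
$0\leq r\leq k/12$ are all at least $\Delta_{\Gamma'}(i)-\sigma k/12$. Their sum
is at most $d$. Thus $\Delta_{\Gamma'}(i)\leq12d/k+\sigma k/12\leq\sigma k$.

\smallskip
\emph{Step 2. Removing surfaces.} Start with $\Gamma^0=\Gamma$ and $a_0=0$. Given
$\Gamma^r$ and $a_r$, put $j_r=\lfloor k/2\rfloor-\sigma-a_r$. If
$\dim B_{j_r}(\Gamma^r)\leq1$, we stop. Otherwise we choose an irreducible
surface $X_r\subset B_{j_r}(\Gamma^r)$, of degree $s_r$, and we set
\[
\Gamma_r=\Gamma^r\cap X_r,\qquad\Gamma^{r+1}=\Gamma^r\setminus X_r,\qquad
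a_{r+1}=a_r+s_r .
\]
We show by induction that $a_r\leq\sigma$ throughout. If $a_r\leq\sigma$, then
$j_r\geq0.47k$. The $s_r$ points of $X_r\cap V(x,y)$ impose at least
$\min\{s_r,j_r+1\}$ conditions in degree $j_r$, so this number is at most
$g_{\Gamma^r}(j_r)\leq\sigma$. Hence $s_r\leq\sigma$. Lemma \ref{surface} now
gives
\[
H_{\Gamma^r}(j_r)-H_{\Gamma^{r+1}}(j_{r+1})\geq H_{X_r}(j_r)\geq s_rk^2/10 .
\]
Adding these inequalities for the indices $0,\dots,r$, we get
$a_{r+1}\leq10d/k^2\leq\sigma$.

The process therefore stops at some index $\rho$, and
\[
\Gamma=\Gamma_0\sqcup\dots\sqcup\Gamma_{\rho-1}\sqcup\Gamma^\rho,\qquad
s_0+\dots+s_{\rho-1}\leq\sigma .
\]
By Lemma \ref{surface}, each $\Gamma^r$ is $CB(k-a_r)$.

\smallskip
\emph{Step 3. For each $r<\rho$ there is $\xi_r\geq\frac12$ such that}
\begin{equation}\label{surfacepart}
\delta(\Gamma_r)\leq s_r(k\xi_r+2\sigma),\qquad
|\Gamma_r|\geq s_rk^2f(\xi_r)-O(s_r\sigma k).
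\end{equation}
Write $X,s,j$ for $X_r,s_r,j_r$. Let $t+1$ be the least degree of a form
vanishing on $\Gamma_r$ but not on $X$. Then $\delta(\Gamma_r)\leq s(t+1)$, and
$H_{\Gamma_r}(i)=H_X(i)$ for $i\leq t$. We take
$\xi_r=\max\{\frac12,(t-\sigma)/k\}$, so that the first inequality holds.

For the second, we apply Lemma \ref{duality} to
$\Gamma^r=\Gamma_r\sqcup\Gamma^{r+1}$, with the form of degree $s$ provided by
Lemma \ref{surface}. By \eqref{apriori}, the error term satisfies
$e(i)\leq s\sigma k$ for $i\geq j$.

Suppose that $\xi_r=\frac12$. By \eqref{split} we have
$H_{\Gamma_r}(j)\geq H_X(j)-e(j)$. Since $2j\leq k-a_r$ and $j=k/2-O(\sigma)$,
Lemma \ref{duality} and \eqref{HX} give
\[
|\Gamma_r|\geq2H_{\Gamma_r}(j)-e(j)\geq2H_X(j)-3e(j)\geq sk^2/4-O(s\sigma k).
\]
Suppose instead that $\xi_r>\frac12$, so that $t=k\xi_r+\sigma$. Using Lemma
\ref{duality} in degrees $t$ and $k-\sigma-t$, we get
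\begin{align*}
|\Gamma_r|&\geq H_X(t)+H_X(k-\sigma-t)-e(t)\\
&\geq\tfrac s2\Big((k\xi_r)^2+\big(k(1-\xi_r)-3\sigma\big)_+^2\Big)-s\sigma k
\ \geq\ sk^2f(\xi_r)-O(s\sigma k).
\end{align*}

\smallskip
\emph{Step 4. There are integers $q,b\geq0$ such that}
\begin{equation}\label{curvepart}
\delta(\Gamma^\rho)\leq\frac{qk}{2}+b,\qquad
|\Gamma^\rho|\geq k^2\Big(qf\big(\tfrac12\big)+f\big(\tfrac bk\big)\Big)
-O(\sigma^2k).
\end{equation}
We may assume that $\Gamma^\rho$ is non-empty. The set $B_{j_\rho}(\Gamma^\rho)$
has dimension at most one, so it misses $V(x,y)$. Moreover
$g_{\Gamma^\rho}(j_\rho)\leq\sigma\leq j_\rho$. By Lemma \ref{MG}, the function
$g_{\Gamma^\rho}$ decreases strictly from degree $j_\rho$ on, until it vanishes.
Hence it vanishes in degree $\mu=j_\rho+\sigma=\lfloor k/2\rfloor-a_\rho$.

As $2\mu\leq k-a_\rho$, Proposition \ref{key} provides a curve
$C\supset\Gamma^\rho$ with $g_C(\mu)=0$ and with the same Hilbert function as
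$\Gamma^\rho$ up to degree $\mu$. Write $\deg C=q\mu+b$ with $0\leq b<\mu$. The
first inequality in \eqref{curvepart} is then clear. By Lemma \ref{curve} and
\eqref{apriori}, $\deg C\leq\Delta_C(\mu)\leq\sigma k$, so $q=O(\sigma)$. The
same lemma gives
\[
\Delta_C(i)\geq q(i+1)+\min\{i+1,b\}-q^2\qquad\text{for }0\leq i<\mu .
\]
By \eqref{dual} and \eqref{sum},
\[
|\Gamma^\rho|\geq2H_C(\mu-1)\geq q\mu^2+b(2\mu-b)-2q^2\mu .
\]
Since $\mu=k/2-O(\sigma)$, this proves \eqref{curvepart}.

\smallskip
\emph{Step 5. Conclusion.} Form a list with $s_r$ copies of $\xi_r$ for each
$r<\rho$, $q$ copies of $\frac12$, one copy of $b/k$, and $2\sigma^2$ copies of
$1/k$. We have
$h\leq\delta(\Gamma)\leq\sum_r\delta(\Gamma_r)+\delta(\Gamma^\rho)$. So, by
\eqref{surfacepart} and \eqref{curvepart}, the sum of the list is at least $h/k$.
The same estimates, together with $k^2f(1/k)\leq k$, show that the sum of $k^2f$
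over the list is at most $d+O(\sigma^2k)$. Now \eqref{goal} follows from Lemma
\ref{convex}. \qed

\begin{proof}[Proof of Corollary \ref{CorC}]
We may assume $\varepsilon\leq1$ and $\Gamma\neq\emptyset$, so that
$d\geq N(1,k)=k+2$. Let $h$ be the least integer greater than
$(1+\sqrt2+\varepsilon)d/k$. Then $h/k^2=O(\eta)$, and we must show that
$N(h,k)>d$. If $h\leq k/2$, Theorem \ref{ThA} gives $N(h,k)\geq hk/2>d$.
Otherwise we use $\psi(\xi)\geq(\sqrt2-1)\xi$, which follows from the inequality
of arithmetic and geometric means. Theorem \ref{ThB} gives
$N(h,k)\geq(\sqrt2-1-O(\eta))hk$, and this exceeds $d$ when $\eta$ is small.

For $h=\lceil k/\sqrt2\rceil$, Theorem \ref{ThA} gives
$N(h,k)=(\sqrt2-1)hk+O(k)$, so the constant is optimal. Finally, a transverse
intersection of three surfaces of degree $a$ in $\bP^3$ is $CB(k)$ with $k=3a-4$,
and it has $d=a^3=O(k^3)$ points. By B\'ezout's theorem it lies on no curve of
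degree less than $a^2=(3-4/a)\,d/k$. As $3>1+\sqrt2$, the exponent is optimal as
well.
\end{proof}

\section{Applications}

We end by extending the two theorems of \cite{P} on correspondences and on linear
series. There the degree is at most $5k-11$; here it may be quadratic in $k$. The
deduction follows \cite{LP} and \cite{P}, to which we refer for the definitions.

\begin{theorem}
Let $n\geq3$, let $X\subset\mathbb P^n$ be a smooth hypersurface of degree
$D\geq n+2$, and put $k=D-n-1$. Let $\Gamma\subset X$ be one of the following:
\begin{itemize}
\item[(i)] the fiber over a general point of $Y$ of a correspondence of degree
$d$ with null trace on $Y\times X$;
\item[(ii)] when $n=3$, a general divisor of a base point free special $g^r_d$,
not composed with an involution if $r\geq2$, on an integral curve $C\subset X$
such that $|\mathcal O_C(C)|$ is base point free.
\end{itemize}
If $d<(k+2)^2/2$, then there is an integer $1\leq h\leq k+1$ such that
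\[
N(h,k)\leq d\leq\min\{hD,\ N(h+1,k)-1\},
\]
and $\Gamma$ lies on a curve of degree $h$ with no component contained in $X$.
\end{theorem}

\begin{proof}
The set $\Gamma$ satisfies the Cayley-Bacharach condition with respect to
$|K_X|$, by \cite[Proposition 4.2]{B} in case (i) and by \cite[Lemma 3.1]{LP} in
case (ii). So it is $CB(k)$. Let $h=\delta(\Gamma)$. By Theorem \ref{ThA} we have
$h\leq k+1$ and $d\geq N(h,k)$.

By \cite[Theorem A]{BDELU}, $X$ is not covered by curves of gonality less than
$k+2$. Hence the curves in $X$ of degree at most $k+1$ fill a proper closed
subset $Z$. In case (i), $\Gamma$ misses $Z$ because the correspondence dominates
$X$. In case (ii), $C$ moves in a linear system on $X$, as
$H^1(X,\mathcal O_X)=0$. So $\deg C>k+1$, the curve $C$ is not a component of
$Z$, and again $\Gamma$ misses $Z$.

Every component of a curve of degree $h$ through $\Gamma$ contains a point of
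$\Gamma$, so none of them lies in $X$. B\'ezout's theorem gives $d\leq hD$.
Finally, we replace $h$ by the largest integer such that $N(h,k)\leq d$, which is
at most $k+1$, and we add general lines to the curve.
\end{proof}

\end{document}
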